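\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\clip}{clip}

\title{On the Complexity of Envy-Free Cake Cutting\\ for Seven or More Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\epsilon$-envy-free division of a cake into intervals among a fixed number $n$ of players, where the utility of a piece depends on that piece alone. When utilities are computed in polynomial time, we prove that the problem is PPAD-complete for every $n\ge7$, even for additive utilities. This was known for $n\ge13$.

When utilities are given by a value oracle, we prove two matching bounds for deterministic algorithms. The query complexity is $\Theta(1/\epsilon^2)$ for monotone Lipschitz utilities and every sufficiently large fixed $n$. It is $\Theta(1/\epsilon)$ for seven players whose utilities also grow at a rate bounded away from zero. The previous lower bound for monotone utilities was $\Omega(\epsilon^{-1/3})$.
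\end{abstract}

\section{Introduction}

A cake, the interval $[0,1]$, is to be cut at $n-1$ points and handed out to $n$ players, one piece each. The division is $\epsilon$-envy-free if no player values another piece more than $\epsilon$ above her own. A fixed point argument shows that one exists even for $\epsilon=0$~\cite{Str,Su}. How hard is it to find?

Deng, Qi and Saberi~\cite{DQS} gave two answers. The problem is PPAD-complete if preferences are computed in polynomial time, and it takes $\Theta(\epsilon^{-(n-2)})$ queries if an oracle names each player's preferred piece. As Hollender and Rubinstein~\cite{HR} point out, the preferences in these hard instances depend on the entire division. They need not come from utilities of pieces.

Later work deals with such utilities. Without monotonicity, the problem is PPAD-complete for four players~\cite{HR} and UEOPL-hard for three~\cite{HMR}. With monotonicity, polylogarithmically many value queries suffice for three~\cite{DQS}, four~\cite{HR} and five players~\cite{MS,FHLT}. For additive utilities, $O(n/\epsilon)$ Robertson--Webb queries suffice~\cite{BN}, and the problem is PPAD-complete when $n$ is part of the input~\cite{KRS}. The closest work to ours is that of Mackenzie and Suzuki~\cite{MS}, who treat fixed $n$ and additive utilities. They prove PPAD-completeness for $n\ge13$. For $n\ge7$ they prove hardness for the subclass UEOPL and a lower bound of $\Omega(\epsilon^{-1/3})$ queries, which is also the best one we know of for monotone utilities.

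We prove three theorems. 1) For additive utilities the problem is PPAD-complete for every $n\ge7$. 2) For seven players with regular utilities, that is, monotone ones whose rate of growth is bounded above and below, the query complexity is $\Theta(1/\epsilon)$. The lower bound holds for all $n\ge7$. 3) For all sufficiently large fixed $n$, the query complexity is $\Theta(1/\epsilon^2)$ for regular, for monotone Lipschitz, and for arbitrary Lipschitz utilities. The ideas are as follows.

\paragraph{PPAD-completeness from seven players:}
Each player is made to compare just two pieces, so that a solution equalizes $n$ prices around a cycle. This device is due to Kawase, Roy and Sanpui~\cite{KRS} and was developed for fixed $n$ in~\cite{MS}. We choose a cycle whose price equations have a whole plane of solutions. Additivity allows us to perturb them only by functions of single cuts. However, two cuts can be placed at $Y+\sigma X$ and $Y-\sigma X$, and for small $\sigma$ a difference quotient then gives a product $X\,Q(Y)$. One such product is enough to wind the rows of a 2D BROUWER instance into a spiral in which each row is compared with the next.

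\paragraph{Matching bound for seven players:}
Without additivity, an arbitrary planar map can be placed on the same plane, which gives the lower bound. For the upper bound, fixing the second and fifth cuts determines the others, up to a small error, wherever demand is suitably balanced. This extends the uniqueness argument behind the five-player algorithm of~\cite{FHLT}. We then bisect while keeping a nonzero index, as in~\cite{DQS,MS}.

\paragraph{Matching bound for many players:}
At precision $\epsilon$ a utility function is a table with $O(1/\epsilon^2)$ entries, so we must force an algorithm to read a constant fraction of them. We hide a path in an expander on $\Z_M^2$, with $M=\Theta(1/\epsilon)$. The resulting Brouwer map is a circuit with a constant number of two-variable gates, and each gate costs a constant number of players.

\section{Utility Functions and Prices}

Player $i$ has utility $u_i(x,y)\ge0$ for the piece $[x,y]$, with $u_i(x,x)=0$. All utilities are Lipschitz. A utility is \emph{monotone} if enlarging a piece never lowers its value, and \emph{additive} if $u_i(x,y)=u_i(0,y)-u_i(0,x)$. It has \emph{slopes} in $[s,S]$ if enlarging a piece by length $\ell$ raises its value by between $s\ell$ and $S\ell$. It is \emph{$K$-regular} if it has slopes in $[1/K,K]$.

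In the \emph{oracle model}, a query returns one value $u_i(x,y)$. Algorithms are deterministic and only queries are counted. In the \emph{polynomial time model}, utilities are given by polynomial time evaluation procedures, and $\epsilon$ and a Lipschitz bound are given in binary. The problem is then in PPAD~\cite{DQS,HR,MS}. Throughout, $n$ is fixed, and hidden constants may depend on $n$ and $K$.

We describe hard instances through prices. Number the pieces $1,\dots,n$ from left to right, so that cut $k$ separates pieces $k$ and $k+1$. Give cut $k$ a real variable $t_k$, its \emph{position}. Also arrange the pieces in a cycle, in any order. Deleting pieces $k$ and $k+1$ from the cycle leaves two \emph{arcs}, one of which may be empty.

\begin{defi}
In a \emph{price system}, each cut $k$ has four functions $l_k,r_k,m_k,m'_k$ of $t_k$. It adds $l_k$ to the price of piece $k$, adds $r_k$ to that of piece $k+1$, and adds $m_k$ and $m'_k$ to the price of every piece on its first and second arc respectively. A piece $j\ne1,n$ may also carry a \emph{table} $g_j(t_{j-1},t_j)$, which is added to its price. The \emph{gaps} of cut $k$ are
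\[
l_k-m_k,\qquad l_k-m'_k,\qquad m_k-r_k,\qquad m'_k-r_k .
\]
For $0<s\le1/2$ and $R\ge1$, the system is \emph{$(s,R)$-admissible} if
\begin{enumerate}
\item every gap has all difference quotients in $[s,5n]$ and differs from $t_k$ by at most $R$;
\item every table is at most $R$ in absolute value and is $(s/4)$-Lipschitz in each argument.
\end{enumerate}
\end{defi}

A cut is \emph{plain} if $l_k=t_k$, $r_k=-t_k$ and $m_k=m'_k=0$.

\begin{lemm}\label{price}
Given an $(s,R)$-admissible price system, put $\rho=s/(1000n^3R)$. There are $n$ utilities with slopes in $[s/2,6n]$ with the following property. If $\epsilon\le\rho$ and an $\epsilon$-envy-free division has cuts $x_k=k/n+\rho t_k$, then all prices at $t$ agree to within $n\epsilon/\rho$. A utility value is computed from $O(1)$ values of gaps and at most one value of a table. If there are no tables, the utilities are additive and $u_i(0,1)=1$.
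\end{lemm}

The proof is in Appendix A.1.

\section{A Plane of Solutions}\label{plane}

Let $n\ge7$ and $k=n-6$. Group the pieces into five \emph{blocks}
\[
\{1\},\quad\{2,3\},\quad\{4,\dots,n-3\},\quad\{n-2,n-1\},\quad\{n\},
\]
and use the cycle
\[
1,\ 4,\ 5,\ \dots,\ n-3,\ n,\ 2,\ 3,\ n-2,\ n-1 .
\]
The reflection $j\mapsto n+1-j$ preserves this cycle. Cuts inside a block are plain. The other four cuts have the variables
\[
z=(a,b,c,d)=(t_1,\,t_3,\,-t_{n-3},\,-t_{n-1}).
\]
Take parameters $0<\eta\le\sigma\le1/4$. Put $\delta=\sigma^2$ and $R=C(\sigma\eta)^{-4}$ for a large constant $C$. A hat denotes clipping to $[-R,R]$.
\begin{itemize}
\item Cut $1$ acts as a plain cut at position $a-\hat a+\eta\hat a$. In addition it adds $7\hat a$ to piece $1$, $(2\delta-1)\hat a$ to piece $2$, and $(5+2\delta)\hat a$ to the arc $\{3,n-2,n-1\}$.
\item Cut $3$ acts as a plain cut at position $b-\hat b+\sigma\eta\hat b$. In addition it adds $\delta\hat b$ to piece $3$, $-(7\delta+\frac72k(1-\delta))\hat b$ to piece $4$, and $-7\delta\hat b$ to the arc $\{5,\dots,n-3\}\cup\{n,2\}$.
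\item Cuts $n-1$ and $n-3$ are the reflections of these, with $d$ and $c$ in place of $a$ and $b$.
\end{itemize}
All gaps have difference quotients in $[\delta,4n]$ and differ from the identity by $O(R)$.

Let $\Pi\in\R^5$ list the average prices of the blocks. The plain cuts cancel in these averages. With $D=\operatorname{diag}(\eta,\sigma\eta,\sigma\eta,\eta)$, we get $\Pi=(A+UD)\hat z+U(z-\hat z)$, where
\[
Az=\begin{pmatrix}7a-7\delta c\\ (2+2\delta)a+(5+2\delta)d-3\delta b\\ -\frac72(1+\delta)(b+c)\\ (5+2\delta)a+(2+2\delta)d-3\delta c\\ 7d-7\delta b\end{pmatrix},
\qquad
Uz=\begin{pmatrix}a\\ (b-a)/2\\ -(b+c)/k\\ (c-d)/2\\ d\end{pmatrix}.
\]
Put $\alpha=(2+2\delta)/7$ and $\beta=(5+2\delta)/7$. Comparing coefficients shows that every vector $\Pi$ of the form $Az$ satisfies
\begin{equation}\label{dep}
\begin{aligned}
\Pi_2-\Pi_3&=\alpha(\Pi_1-\Pi_3)+\beta(\Pi_5-\Pi_3),\\
\Pi_4-\Pi_3&=\beta(\Pi_1-\Pi_3)+\alpha(\Pi_5-\Pi_3).
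\end{aligned}
\end{equation}
So $A$ alone equalizes the block prices on an entire plane. The small term $UD$ will keep solutions bounded.

The first, third and fifth coordinates of $(A+UD)z$ agree on a plane, which we parametrize by $p=(X,Y)$. The point $z(p)$ is given by
\begin{equation}\label{param}
a=Y+\sigma X,\quad d=Y-\sigma X,\quad c-b=\Bigl(1+\frac\eta7\Bigr)\frac{2X}\sigma,\quad b+c=-\frac{7+\eta}{7+2\sigma\eta/k}\,2Y .
\end{equation}
In particular, both $-\sigma b$ and $\sigma c$ equal $X+O(\sigma\|p\|)$.

For $w\in\R^2$ let $Ew=(0,w_1,0,w_2,0)$. Define the linear map $W$ by requiring that $(A+UD)z(p)+EWp$ have five equal coordinates. This vector and $Az(p)$ both satisfy~\eqref{dep}, so $UDz(p)+EWp$ does too. Since $Dz(p)=\eta\,(Y,-X,X,Y)+O(\sigma\eta\|p\|)$, it follows that
\begin{equation}\label{W}
Wp=\tfrac\eta2\,(3Y+X,\ 3Y-X)+O(\sigma\eta\|p\|).
\end{equation}

\begin{lemm}\label{transfer}
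The map $W$ is invertible. Suppose that further terms are added to the prices, and that at the positions $t$ their effect on $\Pi$ is $Ew$, with $\|w\|\le1$. If all prices at $t$ agree to within $\gamma\le1$, then $z=\hat z$ and
\[
z=z(p)+O\bigl(\gamma(\sigma\eta)^{-4}\bigr),\qquad\text{where }p=W^{-1}w .
\]
\end{lemm}

The proof is in Appendix A.2. Thus, if the cuts can produce $w\approx WG(p)$, every solution gives an approximate fixed point of $G$.

\section{PPAD-Completeness for Additive Utilities}

We reduce from the following problem, which Chen and Deng~\cite{CD2} proved PPAD-complete.

\begin{defi}
2D BROUWER: A circuit computes a coloring $f:\{0,\dots,N\}^2\to\{0,1,2\}$. The side $x=0$ has color $1$, the rest of the side $y=0$ has color $2$, and the rest of the boundary has color $0$. Find a unit square whose corners show all three colors.
\end{defi}

\subsection{A spiral made from functions of one variable}

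\begin{lemm}\label{spiral}
From an instance of 2D BROUWER one can construct $V,H,Q:\R\to\R^2$ with the following properties.
\begin{enumerate}
\item They vanish outside $[-5,5]$, are bounded by $O(1)$ and are $O(N^2)$-Lipschitz. Moreover $\|Q\|_1\le1/100$.
\item They and a primitive $\bar Q$ of $Q$, with $\bar Q(0)=0$, can be evaluated exactly in polynomial time.
\item Let $G(X,Y)=V(X)+H(Y)+X\,Q(Y)$. Any $p$ with $\|p-G(p)\|_1\le c_0/N^2$ yields a three-colored square in polynomial time. Here $c_0>0$ is an absolute constant.
\end{enumerate}
\end{lemm}

\begin{proof}
Angles are elements of $\R/\Z$. Let $S$ map them onto the $\ell_1$ unit circle, linearly between
\[
S(0)=(0,1),\quad S(\tfrac14)=(-1,0),\quad S(\tfrac12)=(0,-1),\quad S(\tfrac34)=(1,0).
\]
Then $S(\phi+\frac12)=-S(\phi)$ and $\|S(\phi)-S(\phi')\|_1\ge4\operatorname{dist}(\phi,\phi')$.

\emph{Rows.} Add columns $x=-1$ and $x=N+1$ of color $0$. This creates no three-colored square. For each row $y$ define an angle $\theta_y(x)$, $-1\le x\le N+1$. It equals $f(x,y)/3$ at integers and moves linearly along the shorter arc in between. If $\operatorname{dist}(\theta_y(x),\theta_{y+1}(x))>1/3$, then a unit square containing $(x,y+\frac12)$ has three colors, since otherwise both angles lie in one arc of length $1/3$. Lifted to real functions starting at $0$, both $\theta_N$ and $\theta_0$ stay in $[0,1]$. The first ends at $0$ and the second at $1$.

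\emph{Tours.} To make $\bar Q$ computable, we traverse each row so that $S$ has mean zero on every step. For $i=-1,\dots,N$ in turn, let a pair $(x,e)$ make the tour
\[
(i,0)\to(i+1,0)\to(i+1,-\tfrac12)\to(i,-\tfrac12)\to(i+1,-\tfrac12)\to(i+1,-1)\to(i+1,0).
\]
Speed is constant on each leg, and the first leg takes twice as long as each of the others. The tours have equal duration and together take time $\kappa=1/(100N)$. Let $\phi_y=\theta_y(x)+e$, as a function of time.

The integral of $S(\phi_y)$ over each tour is zero. Indeed, the third and fourth legs cancel the first, the second and fifth make up a uniform full turn, and so does the sixth. The lifts of $\phi_N$ and $\phi_0$ stay in $[-1,1]$, and we use these lifts when taking multiples below.

\emph{Arms.} We define four angles as continuous functions of a radius $r\ge0$. They are $0$ for $r\le2$. On the slots $I_j=[2+j\kappa,2+(j+1)\kappa]$ they run through the paths in the table. They are then constant up to $r=3$, linear on $[3,4]$ between the listed values, and constant afterwards.
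\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc|cc}
 & I_0 & I_j\ (1\le j\le N) & I_{N+1} & r=3 & r\ge4\\\hline
\mathrm{top} & \phi_N & \phi_{N-j} & 0 & 0 & 0\\
\mathrm{left} & \frac23\phi_N & \phi_{N-j} & \frac13\phi_0 & \frac13 & \frac14\\
\mathrm{bottom} & \frac13\phi_N & \phi_{N-j} & \frac23\phi_0 & \frac23 & \frac12\\
\mathrm{right} & 0 & \phi_{N-j+1} & \phi_0 & 1 & \frac34
\end{array}
\]
All four are $O(N^2)$-Lipschitz. Consider the pairs
\begin{equation}\label{pairs}
\begin{gathered}
(\mathrm{top}(r),\mathrm{left}(r)),\qquad(\mathrm{left}(r),\mathrm{bottom}(r)),\\
(\mathrm{bottom}(r),\mathrm{right}(r)),\qquad(\mathrm{right}(r+\kappa),\mathrm{top}(r)).
\end{gathered}
\end{equation}
By the table, each pair is at distance at most $1/3$, except possibly the third pair on $I_1,\dots,I_N$. There a larger distance yields a three-colored square.

\emph{The map.} Let $v(X)$ be $\mathrm{right}(X)$ for $X\ge0$ and $\mathrm{left}(-X)$ for $X\le0$. Let $h(Y)$ be $\mathrm{top}(Y)$ for $Y\ge0$ and $\mathrm{bottom}(-Y)$ for $Y\le0$. Put $\omega(r)=\max(1,\min(r^2,5r))$. Let $\chi$ be $1$ on $[\frac32,\frac92]$, $0$ outside $[1,5]$, and linear in between. Define
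\[
F(X,Y)=\omega(|X|)\,S(v(X))+\bigl(\omega(|Y|)+\kappa\chi(Y)(X+Y)\bigr)S(h(Y))
\]
and $G(p)=p-F(p)/5$. This has the required form, with
\begin{gather*}
V(X)=(X,0)-\tfrac15\omega(|X|)S(v(X)),\qquad Q(Y)=-\tfrac15\kappa\chi(Y)S(h(Y)),\\
H(Y)=(0,Y)-\tfrac15\omega(|Y|)S(h(Y))+Y\,Q(Y).
\end{gather*}
Property 1 follows from the last column of the table. For Property 2, completed tours contribute nothing to $\bar Q$, and $\mathrm{top}=0$ outside the tours. So only $O(1)$ linear pieces of $Q$ have to be integrated.

For Property 3, suppose that $\|F(p)\|_1\le\tau=5c_0/N^2$. Let $u\ge1$ and $u'$ be the coefficients of $S(v(X))$ and $S(h(Y))$ in $F$. Then $\bigl||u'|-u\bigr|\le\tau$. Also $|\kappa\chi(Y)(X+Y)|\le\kappa(|X|+5)\le0.06u$. For small $c_0$ it follows that
\[
u'>0,\qquad |u'-u|\le\tau,\qquad 0.93u\le\omega(|Y|)\le1.07u .
\]
Hence $\|S(v(X))+S(h(Y))\|_1\le2\tau$, and $\operatorname{dist}(v(X),h(Y))\ge(1-\tau)/2$.

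If $|Y|\le\frac32$, then $|X|\le2$ and both angles are $0$. If $|Y|\ge\frac92$, then $|X|\ge4$ and the angles are $1/4$ apart. Neither is possible. So $\frac32<|Y|<\frac92$ and $1<|X|<5$, and
\[
u'-u=\begin{cases}(Y+X)(Y-X)&\text{if }Y<0,\\ (Y+X)(Y+\kappa-X)&\text{if }Y>0.\end{cases}
\]
Thus $|X|$ is within $\tau$ of $|Y|+\kappa$ in the first quadrant, and within $\tau$ of $|Y|$ in the other three. The corresponding pair in~\eqref{pairs}, at $r=|Y|$, is therefore at distance $\frac12-O(N^2\tau)$. For small $c_0$ this exceeds $1/3$, and we obtain a three-colored square.
\end{proof}

\subsection{The reduction}

\begin{theo}\label{ppad}
For every fixed $n\ge7$, finding an $\epsilon$-envy-free division in the polynomial time model is PPAD-complete. This holds even for additive utilities with $u_i(0,1)=1$ and positive densities at most $6n$.
\end{theo}

\begin{proof}
Only hardness needs proof. Take $V,H,Q$ from Lemma~\ref{spiral}. Use the system of Section~\ref{plane} with $\sigma=c_1/N^4$, for a small constant $c_1$, and $\eta=\sigma^4$. Put
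\[
\tilde G(X')=V(X')+H(a)+\frac{\bar Q(a)-\bar Q(d)}{2\sigma},\qquad
w_1=\bigl(W\tilde G(-\sigma b)\bigr)_1,\qquad w_2=\bigl(W\tilde G(\sigma c)\bigr)_2 .
\]
So $w_1$ is a sum of functions of $a$, of $b$ and of $d$, and $w_2$ is a sum of functions of $a$, of $c$ and of $d$.

We can add $Ew$ to $\Pi$ without tables. To add a function $\psi(a)$ to $\Pi_2$, cut $1$ adds $2\psi$ to piece $2$. To add it to $\Pi_4$, cut $1$ adds $\psi$ to the arc $\{3,n-2,n-1\}$ and $-\psi$ to piece $2$. To add $\psi(b)$ to $\Pi_2$, cut $3$ adds $2\psi$ to piece $3$. The remaining terms are handled by reflection. By~\eqref{W}, all these functions have size and Lipschitz constant $O(\eta/\sigma)=O(\sigma^3)$. For small $c_1$ the system is therefore $(\delta/2,O(R))$-admissible.

Lemma~\ref{price} gives additive utilities computable in polynomial time. Set $\epsilon=\rho\sigma^{22}/n$, which has $O(\log N)$ bits. Given an $\epsilon$-envy-free division, compute $w$ and $p=(X,Y)=W^{-1}w$. By Lemma~\ref{transfer}, $z=z(p)+O(\sigma^2)$.

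By~\eqref{W}, both $W/\eta$ and its inverse have norm $O(1)$. Hence
\begin{equation}\label{fix}
p=\tilde G(-\sigma b)+O\bigl(\|V(-\sigma b)-V(\sigma c)\|\bigr).
\end{equation}
The difference quotient in $\tilde G$ has norm at most $(|X|+O(\sigma))/100$, and the other terms are bounded. So $\|p\|=O(1)$. Now~\eqref{param} shows that $-\sigma b$, $\sigma c$ and $(a-d)/(2\sigma)$ all equal $X+O(\sigma)$, while $a$ and $d$ equal $Y+O(\sigma)$. Thus~\eqref{fix} becomes $p=G(p)+O(N^2\sigma)$. For small $c_1$, Lemma~\ref{spiral} turns $p$ into a solution of 2D BROUWER.
\end{proof}

\section{A Matching Bound for Seven Players}

We use the following result of Hirsch, Papadimitriou and Vavasis~\cite{HPV}; see also~\cite{CD1}. For some constant $\Lambda$, finding $p$ with $\|p-G(p)\|\le\epsilon$ for a $\Lambda$-Lipschitz map $G:[0,1]^2\to[0,1]^2$ takes $\Omega(1/\epsilon)$ evaluations of $G$ in the worst case.

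\begin{lemm}\label{lower}
For every $n\ge7$ there is a $K$ such that $\Omega(1/\epsilon)$ queries are needed for $K$-regular utilities.
\end{lemm}

\begin{proof}
Extend $G$ to $\R^2$ by clipping its argument. Use Section~\ref{plane} with $\sigma=1/4$ and a small constant $\eta$. We put tables on pieces $2$ and $n-1$ and call their values $2w_1$ and $2w_2$, so that their effect on $\Pi$ is $Ew$. When $z=\hat z$, pieces $2$ and $3$ have the same price exactly if
\begin{equation}\label{t2}
2t_2=(6+\eta)a+(8\delta+\sigma\eta)b-2w_1 .
\end{equation}
Substituting $z=z(p)$ and $w=Wp$ makes $(t_1,t_2)$ a linear function of $p$. As $\eta\to0$, we have $W\to0$ and $(a,b)\to(Y+\sigma X,\,-Y-X/\sigma)$. So for small $\eta$ this function has an inverse $\pi$ of norm $O(1)$. By reflection, we get a similar map $\pi'$ from $(t_{n-2},t_{n-1})$ to $p$. Define the tables by
\[
w_1=\bigl(WG(\pi(t_1,t_2))\bigr)_1,\qquad w_2=\bigl(WG(\pi'(t_{n-2},t_{n-1}))\bigr)_2 .
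\]
Their size and Lipschitz constant are $O(\eta)$. Fix $\eta$ so that $\|w\|\le1$ and the system is admissible. All parameters are now constants, so Lemma~\ref{price} gives $K$-regular utilities for a constant $K$. Each query costs at most one evaluation of $G$.

In an $\epsilon$-envy-free division the prices agree to within $O(\epsilon)$. Let $p=W^{-1}w$. By Lemma~\ref{transfer} and~\eqref{t2}, both $\pi$ and $\pi'$ return $p+O(\epsilon)$. Hence $w=WG(p)+O(\epsilon)$, that is, $p=G(p)+O(\epsilon)$. The point $G(p)$ of the square is then an $O(\epsilon)$-approximate fixed point.
\end{proof}

For the upper bound let $n=7$, and assume that $K$ is an integer. It is convenient to let pieces $3$ and $5$ overlap. Let $\mathcal D$ be the set of $x\in\R^6$ with
\[
0\le x_1\le x_2\le1,\quad x_2\le x_3\le1+2K,\quad -2K\le x_4\le x_5,\quad 0\le x_5\le x_6\le1 .
\]
Any part of a piece outside $[0,1]$ adds its length to the value. Piece $4$ is empty, with value $0$, if $x_3\ge x_4$. The actual divisions form the simplex $\Delta=\{x\in\mathcal D:x_3\le x_4\}$.

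A piece is \emph{$r$-best} for a player if she values it within $r$ of her best piece. Call $x$ \emph{$r$-balanced} if, for every nonempty set $J$ of pieces with $4\notin J$, at least $|J|+1$ players have an $r$-best piece in $J$.

\begin{lemm}\label{unique}
If $x$ and $x'$ are $r$-balanced, $|x_2-x'_2|\le r$ and $|x_5-x'_5|\le r$, then $\|x-x'\|=O(r)$.
\end{lemm}

The proof is in Appendix A.3.

\begin{theo}[matching bound]\label{seven}
For seven players with $K$-regular utilities, and any sufficiently large fixed $K$, the query complexity is $\Theta(1/\epsilon)$.
\end{theo}

\begin{proof}
By Lemma~\ref{lower}, we only need an algorithm. Let $h$ be the largest power of $2$ with $4Kh\le\epsilon$, and take Kuhn's triangulation of $\mathcal D$ with mesh $h$. Both $\Delta$ and $\{x_3\ge x_4\}$ are subcomplexes. At a vertex, let $f_j$ count the players whose best piece is $j$, with ties broken by index. Extend $f$ linearly, so that $\sum_jf_j=7$. A player contributes to $f_j(x)$ only if piece $j$ is $4Kh$-best for her at $x$. Also $f_j=0$ wherever piece $j$ is empty.

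Let $f^*_4=1/2$, and $f^*_j=13/12$ for $j\ne4$. If $f(x)=f^*$, then $x$ is in the interior of $\Delta$. Moreover $\sum_{j\in J}f_j(x)>|J|-1$ for all $J$, so Hall's theorem gives an $\epsilon$-envy-free assignment at $x$. The map $f$ sends each facet of $\Delta$ into the corresponding facet $\{f_j=0\}$. So it has degree $\pm1$ at $f^*$, on $\Delta$ and therefore on $\mathcal D$.

We replace $f$ by a map that is constant at most points. Put
\[
\mu=\clip_{[0,1]}\Bigl(12\min_{j\ne4}(f_j-1)\Bigr),\qquad \tilde f=\one+\mu\,(f-\one).
\]
If $\mu\le\nu\le1$ and $\one+\nu(f-\one)=f^*$, then $f_j-1\ge1/12$ for $j\ne4$. In that case $\mu=\nu=1$ and $f=f^*$. Hence $\tilde f$ has the same solutions and the same degree as $f$. If $\mu(x)>0$, then $x$ is $4Kh$-balanced. At all other points $\tilde f=\one$.

For $\Omega\subseteq[0,1]^2$ let $\mathcal D_\Omega=\{x\in\mathcal D:(x_2,x_5)\in\Omega\}$. Suppose that $\Omega$ is a segment of length $\ell$, or a square of side $\ell=h$. We claim that $O(\ell/h+\log(1/h))$ queries determine $\tilde f$ on $\mathcal D_\Omega$.

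To see this, go through the dyadic cubes of side $r=1,\frac12,\dots,h$ that meet $\mathcal D_\Omega$, looking only at children of cubes kept so far. In each, query all values at one point of $\mathcal D_\Omega$, and keep the cube if that point is $8Kr$-balanced. A cube containing a $4Kh$-balanced point of $\mathcal D_\Omega$ is always kept. By Lemma~\ref{unique}, only $O(1+\ell/r)$ cubes of side $r$ are kept. Finally query the vertices of the triangulation in the kept cubes of side $h$. On the rest of $\mathcal D_\Omega$ we have $\tilde f=\one$, which proves the claim.

Now let $\Omega$ be a rectangle, and consider a boundary point of $\mathcal D_\Omega$ that is not over a side of $\Omega$. Either a piece other than $4$ is empty, or $x_3=1+2K$, or $x_4=-2K$. In the last two cases $f_1=0$. So in every case $\tilde f=\one$. Learning $\tilde f$ over the four sides therefore either finds a solution or determines the degree on $\mathcal D_\Omega$.

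Start with $\Omega=[0,1]^2$, and repeatedly halve a longest side, keeping a half with nonzero degree. When $\Omega$ has side $h$, learn $\tilde f$ on $\mathcal D_\Omega$ and read off a solution. We used $O(\log(1/h))$ segments of total length $O(1)$, and hence $O(1/h)=O(1/\epsilon)$ queries.
\end{proof}

\section{A Matching Bound for Many Players}

With enough players, prices can simulate any fixed system of two-variable equations.

\begin{lemm}\label{gates}
For all $m$ and $\Lambda$ there is an $n_0$ such that the following holds for every $n\ge n_0$. Let $C\ge1$, and consider equations
\[
z_i=g_i(z_{a(i)},z_{b(i)}),\qquad i=1,\dots,m,
\]
where each $g_i:\R^2\to[-C,C]$ is $\Lambda$-Lipschitz in each argument. There is a $(\frac12,O(C))$-admissible price system on $n$ pieces in which a table value costs one evaluation of some $g_i$. Any positions at which the prices agree to within $\gamma$ determine a solution of the equations with error $O(\gamma)$. The hidden constants do not depend on $C$.
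\end{lemm}

The proof is in Appendix A.4.

Consider the graph on $\Z_M^2$ with an edge from $u=(x,y)$ to each of
\[
T_1u=(x+y,y),\quad T_2u=(x+y+1,y),\quad T_3u=(x,x+y),\quad T_4u=(x,x+y+1).
\]
By Gabber and Galil~\cite{GG}, there is an absolute constant $c_2>0$ such that every set $Z$ of at most $M^2/2$ vertices is joined to its complement by at least $c_2|Z|$ edges. Hide in this graph a simple path $\mathcal P$ that starts at $(1,1)$. A \emph{probe} of an edge tells whether $\mathcal P$ uses it, and in which direction. The next argument is the usual adversary argument on expanders; compare~\cite{LNNW}.

\begin{lemm}\label{path}
Finding the end of $\mathcal P$ takes $\Omega(M^2)$ probes.
\end{lemm}

\begin{proof}
While fewer than $c_2M^2/4$ edges have been probed, the unprobed edges have a component $Z$ with more than $M^2/2$ vertices. Otherwise some union of components would have between $M^2/4$ and $M^2/2$ vertices, and all edges leaving it would have been probed.

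The adversary keeps a path whose only vertex in $Z$ is its end, starting with the trivial path. If a probe of an edge $e$ cuts the end off from the large component, she extends the path along unprobed edges of the part cut off, and then across $e$. She answers according to the current path. Extensions use only previously unprobed edges, so her earlier answers remain true. When the algorithm stops, the path can still be extended to any vertex of $Z$.
\end{proof}

\begin{lemm}\label{embed}
There are absolute constants $m$, $\Lambda$ and $c_3>0$ such that each path $\mathcal P$ gives a system of equations as in Lemma~\ref{gates}, with $C=O(M)$, with the following properties. Only the functions $g_i$ depend on $\mathcal P$, and one evaluation of a $g_i$ costs $O(1)$ probes. Any solution with error at most $c_3$ identifies the end of $\mathcal P$.
\end{lemm}

The proof is in Appendix A.5. It follows the idea of~\cite{HPV} of turning a path into a Brouwer map.

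\begin{theo}[matching bound]\label{many}
There is an $n_0$ such that for every fixed $n\ge n_0$ and $K\ge6n$ the query complexity is $\Theta(1/\epsilon^2)$. This holds for $K$-regular utilities, for monotone $K$-Lipschitz utilities, and for arbitrary $K$-Lipschitz utilities.
\end{theo}

\begin{proof}
Rounding the cuts of an exact solution to a grid of mesh at most $\epsilon/(4K)$ gives an $\epsilon$-envy-free division. So it suffices to query the $O(1/\epsilon^2)$ values of grid intervals.

For the lower bound, apply Lemmas~\ref{embed}, \ref{gates} and~\ref{price} in turn. We get $K$-regular utilities with $\rho=\Theta(1/M)$, and each query costs $O(1)$ probes. An $\epsilon$-envy-free division solves the equations with error $O(\epsilon M)$. If $M$ is a small constant multiple of $1/\epsilon$, this identifies the end of $\mathcal P$. By Lemma~\ref{path}, $\Omega(1/\epsilon^2)$ queries are needed.
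\end{proof}

\section{Discussion and Conclusion}

Theorem~\ref{ppad} and the algorithms for at most five players determine the complexity in the polynomial time model, for monotone and for additive utilities, for every $n\ne6$. We have not treated six players. Theorem~\ref{many} shows that for large $n$ nothing improves on reading the whole table of values by more than a constant factor. It also separates monotone from additive utilities, for which $O(1/\epsilon)$ value queries suffice.

One would like the exact query complexity for every $n$, and we fall short of this. Our $n_0$ is large and we have not estimated it. For monotone utilities and $7\le n<n_0$, we only place the complexity between $1/\epsilon$ and $1/\epsilon^2$, except in the case covered by Theorem~\ref{seven}. Our query lower bounds are for deterministic algorithms and use non-additive utilities, so they do not improve the additive query bound of~\cite{MS}. Finally, the densities in Theorem~\ref{ppad} are not bounded below by a constant.

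\appendix
\section*{Appendix}

\subsection*{A.1 Proof of Lemma~\ref{price}}

\begin{proof}
The players are the $n$ edges $e=\{j,j'\}$ of the cycle. For each player $e$ and cut $k$ define a function $\psi_{e,k}$ of $t_k$.
\begin{itemize}
\item If $e$ contains neither $k$ nor $k+1$, let $\psi_{e,k}=t_k$. Both pieces of $e$ then lie on the same arc.
\item If $e$ contains exactly one of them, let $\psi_{e,k}$ be the gap between that piece and the arc containing the other piece of $e$.
\item If $e=\{k,k+1\}$, let $\psi_{e,k}=(l_k-r_k)/2$, an average of two gaps.
\end{itemize}
Put $\psi_{e,0}=\psi_{e,n}=0$ and $q_{e,j}=\psi_{e,j}-\psi_{e,j-1}+g_j$, where $g_j=0$ if there is no table. Let $P_j$ be the price of piece $j$. Comparing the contributions of each cut gives
\begin{equation}\label{diff}
q_{e,j}-q_{e,j'}=P_j-P_{j'}\qquad\text{for }e=\{j,j'\}.
\end{equation}

Let $\beta=1/(100n^2)$, so that $\rho R=\beta s/(10n)$. On the window $|x-k/n|\le1/(4n)$, for $1\le k<n$, write $t_k(x)=(x-k/n)/\rho$ and define
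\[
F_e(x)=\frac kn+\beta\Bigl(|e\cap\{1,\dots,k\}|-\frac{2k}n\Bigr)+\rho\,\psi_{e,k}(t_k(x)).
\]
Set $F_e(0)=0$ and $F_e(1)=1$, and interpolate linearly elsewhere. Then $|F_e(x)-x|\le2\beta+\rho R$, so the slope of $F_e$ outside the windows lies in $[\frac12,\frac32]$. Let $\chi_k$ be an $8n$-Lipschitz cutoff that is $1$ for $|x-k/n|\le1/(8n)$ and $0$ outside the window. Define
\[
u_e(x,y)=F_e(y)-F_e(x)+\rho\sum_{1<j<n}\chi_{j-1}(x)\chi_j(y)\,g_j(t_{j-1}(x),t_j(y)).
\]
At most one summand is nonzero. The last term has Lipschitz constant at most $s/4+8n\rho R\le s/2$ in each argument. So the slopes of $u_e$ lie in $[s/2,6n]$.

Consider an $\epsilon$-envy-free division. Every value is within $5\beta$ of the length of the piece, so any two lengths differ by at most $11\beta$. Hence $|x_k-k/n|\le11n\beta<1/(8n)$. Player $e$ therefore values piece $j$ at
\[
\frac{1-2\beta}n+\beta\,[j\in e]+\rho\,q_{e,j}.
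\]
This is within $3\rho R$ of $(x_j-x_{j-1})-2\beta/n+\beta\,[j\in e]$.

Call an assignment a \emph{rotation} if each player gets her clockwise piece, or each gets her counterclockwise piece. Summing the envy inequalities shows that the total utility of our assignment is at least that of a rotation minus $n\epsilon$. The lengths sum to $1$ in both, and $6n\rho R+n\epsilon<\beta$. So every player $e$ receives a piece in $e$, which makes the assignment a rotation. By~\eqref{diff}, each price is at least the next one around the cycle minus $\epsilon/\rho$. Hence all prices agree to within $n\epsilon/\rho$.
\end{proof}

\subsection*{A.2 Proof of Lemma~\ref{transfer}}

\begin{proof}
For $\Pi\in\R^5$ put $\lambda=(\Pi_1+2\Pi_2+k\Pi_3+2\Pi_4+\Pi_5)/n$ and
\[
J\Pi=(\Pi_1-\lambda,\ \ \Pi_1+2\Pi_2-3\lambda,\ \ \Pi_5+2\Pi_4-3\lambda,\ \ \Pi_5-\lambda).
\]
Then $J$ vanishes on constant vectors and $JU=I$. We first show that all principal minors of $B=JA$ are nonnegative.

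For $\Pi=Az$, write $(\Pi_1-\Pi_3,\ \Pi_5-\Pi_3)=Zz$. The columns of $Z$ are
\[
(7,0),\qquad \tfrac72(1+\delta,1-\delta),\qquad \tfrac72(1-\delta,1+\delta),\qquad (0,7).
\]
By~\eqref{dep}, $B=TZ$, where the rows of $T$ are
\[
(1-\theta,-\theta),\qquad(\mu+\tfrac17,\mu),\qquad(\mu,\mu+\tfrac17),\qquad(-\theta,1-\theta),
\]
with $\theta=(3+8\delta/7)/n$ and $\mu=2\beta-3\theta$. Since $n\ge7$, we have $0<\theta<\frac12$ and $\mu>0$.

So both lists are in counterclockwise order within the open half-plane of positive coordinate sum. A principal $2\times2$ minor of $B$ is the product of a determinant from each list, and is therefore positive. The diagonal entries are positive by inspection. Larger minors vanish, since $B$ has rank two.

It follows that every principal minor of $B+D$ is at least $(\sigma\eta)^4$. The definition of $W$ gives
\begin{equation}\label{kernel}
(B+D)z(p)+JEWp=0 .
\end{equation}
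As $B+D$ is invertible, so is $W$.

Now suppose that the prices agree to within $\gamma$. Applying $J$ to $\Pi$ gives
\[
(B+D)\hat z+(z-\hat z)+JEw=O(\gamma).
\]
Write $\hat z=\Theta z$, where $\Theta$ is diagonal with entries in $[0,1]$. By multilinearity in the columns, the determinant of $(B+D)\Theta+I-\Theta$ is a convex combination of $1$ and the principal minors of $B+D$. This matrix has bounded entries, so its inverse has norm $O((\sigma\eta)^{-4})$. Hence $\|z\|_\infty<R$ if $C$ is large enough, and $z=\hat z$. Subtracting~\eqref{kernel} gives $(B+D)(z-z(p))=O(\gamma)$, and the lemma follows.
\end{proof}

\subsection*{A.3 Proof of Lemma~\ref{unique}}

\begin{proof}
Each piece $j\ne4$ has one endpoint among $0,x_2,x_5,1$. Let $e_j$ be the signed outward movement of its other endpoint from $x$ to $x'$. Any player's value for piece $j$ increases by at most $K\max(e_j,0)+Kr$. If $e_j\ge0$, it increases by at least $e_j/K-Kr$.

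Put $q=10K^2$, and suppose that some $e_j$ exceeds $q^6r$. Since $e_1=-e_2$, some other $e_j$ is at most $0$. The remaining four numbers cannot meet all six intervals $(q^ir,q^{i+1}r]$, $0\le i\le5$. So for some $T\ge r$ the six pieces split into nonempty sets
\[
J=\{j:e_j>qT\},\qquad J'=\{j:e_j\le T\}.
\]
Values in $J$ increase by more than $9KT$, and values in $J'$ by at most $2KT$. A player with an $r$-best piece in $J$ at $x$ therefore has no $r$-best piece in $J'$ at $x'$. Since both points are balanced, there must be at least $(|J|+1)+(|J'|+1)=8$ players, a contradiction.

Exchanging $x$ and $x'$, we get $|e_j|\le q^6r$ for all $j\ne4$. This bounds the movement of $x_1,x_3,x_4$ and $x_6$.
\end{proof}

\subsection*{A.4 Proof of Lemma~\ref{gates}}

\begin{proof}
We list the pieces from left to right. There is one gadget per equation, followed by a tail of pieces that lie on no charged arc and have only plain cuts. Put $t_0=t_n=0$. We analyze the construction as we give it, at positions where the prices agree to within $\gamma$. Let $\lambda$ be the price of the last piece. Write $\approx$ for equality up to $O(\gamma+|\lambda|)$, with a constant that depends only on $m$ and $\Lambda$.

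A \emph{register} with bound $C'$ consists of four consecutive pieces. The cut between the first two and the cut between the last two are its \emph{reading cuts}. Let their positions be $t$ and $t'$. The \emph{value} of the register is $y=\clip(-t/2)$, where we clip to $[-C',C']$. The first reading cut acts as a plain cut and also charges $-y$ to one of its arcs, whose members we call $(+y)$-pieces. The second acts as a plain cut and also charges $\clip(-t'/2)$ to one of its arcs, whose members we call $(-y)$-pieces. All other cuts are plain.

These arcs can be chosen freely and disjointly among the pieces outside registers. To form the cycle, list for each reading cut its left piece, its arc and its right piece, and then list the tail.

A piece of a register lies on no charged arc, so its two cuts have positions equal up to $\approx$. In particular $t'\approx t$. Hence a $(\pm y)$-piece $j$ satisfies $t_j-t_{j-1}\approx\pm y$, minus the value of its table if it has one.

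Gadget $i$ has a register $z_i$ with bound $C$ and a register $y_i$ with bound $(q+2)C$, where $q\ge32\Lambda$ is an integer. Write $a=a(i)$ and $b=b(i)$. Assume inductively that the gadget starts at a position $\approx0$. It has three parts.
\begin{enumerate}
\item Place $q$ $(+z_a)$-pieces. Place one $(+y_i)$-piece $j$, with the table
\[
2g,\qquad\text{where }g=g_i\bigl(t_{j-1}/q,\ (t_j-t_{j-1})/q\bigr).
\]
Then place $q$ $(-z_a)$-pieces and one $(-y_i)$-piece. The position is now $\approx-2g$.
\item Place the register $z_i$. Since $|g|\le C$, we get $z_i\approx g$. Two $(+z_i)$-pieces bring the position back to $\approx0$.
\item Place $2q$ $(-z_b)$-pieces, four $(-z_i)$-pieces and the register $y_i$. Since $|qz_b+2z_i|\le(q+2)C$, we get $y_i\approx qz_b+2z_i$. Then $2q$ $(+z_b)$-pieces and four $(+z_i)$-pieces bring the position back to $\approx0$.
\end{enumerate}
The arguments of $g_i$ are $t_{j-1}/q\approx z_a$ and $(t_j-t_{j-1})/q\approx(y_i-2g)/q\approx z_b$. Hence $z_i\approx g_i(z_a,z_b)$.

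If the tail has $T$ pieces, then
\[
0=t_n=O(\gamma+|\lambda|)+T(\lambda+O(\gamma)).
\]
Once $T$ exceeds a constant depending on $m$ and $\Lambda$, this gives $\lambda=O(\gamma)$. So the equations hold with error $O(\gamma)$.

Finally, the gaps have difference quotients in $[\frac12,\frac32]$, and the tables have Lipschitz constant at most $4\Lambda/q\le1/8$. So the system is $(\frac12,(q+2)C)$-admissible.
\end{proof}

\subsection*{A.5 Proof of Lemma~\ref{embed}}

\begin{proof}
\emph{A lattice path.} Assume $M\ge12$ and identify $\Z_M$ with $\{1,\dots,M\}$. Write points of $\Z^5$ as $(u,v,\ell)$, where $u$ and $v$ are pairs. The \emph{spine} of a vertex $u$ is $\{(u,0,\ell):0\le\ell\le12\}$. Route the edge from $u$ to $u'=T_iu$ as
\[
(u,0,3i-2)\to(u,u',3i-2)\to(u,u',3i-1)\to(u',u',3i-1)\to(u',u',3i)\to(u',0,3i),
\]
changing a pair one coordinate at a time. In each of the three layers one pair is constant and identifies the edge, because $T_i$ is a bijection. So the routes are disjoint and meet spines only at their ends.

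Thus $\mathcal P$ becomes a simple lattice path from $((1,1),0,0)$ to the spine of its end. Translate it by $(1,0,1,1,1)$, and replace each of its points $z$ by the cube $z+[0,1]^5$. These cubes lie in $[2,M+2]\times[1,M+2]^4$. The first has the facet $\{2\}\times[1,2]^4$ on the boundary of $B_0=[-1,2]^5$. We regard the path as starting in $B_0$ and leaving through this facet.

\emph{A vector field.} Let $F^0(p)=(\min(p_i,1))_{i\le5}$. It equals $\one$ on all the unit cubes of the path. It has norm at least $1$ outside $B_0$, and degree $1$ on the boundary of $B_0$.

On each facet crossed by the path, replace $\one$ by a piecewise linear map into $\R^5\setminus\{0\}$ that equals $\one$ on the boundary of the facet. Choose it to add $-1$ to the boundary degree of the cube being left, and hence $+1$ to that of the cube being entered. We fix one such map for each of the ten directions.

Now $B_0$ and all cubes of the path but the last have boundary degree $0$. By Hopf's theorem, the map extends over each of them as a piecewise linear map without zeros. Extend it over the last cube in any piecewise linear way, and keep $F^0$ elsewhere. Only finitely many boundary maps occur, and we fix one extension for each. The resulting field $F$ is $O(1)$-Lipschitz, and $\|F\|\ge c_4$ outside the last cube, for an absolute constant $c_4>0$.

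\emph{A circuit.} We show that on $[-2,M+4]^5$ the field $F$ is computed by a circuit of $O(1)$ gates, each an $O(1)$-Lipschitz function of two variables.

The \emph{pattern} of $z\in\Z^5$ records the steps of the lattice path within $\ell_\infty$ distance $2$ of $z$, relative to $z$. It also records $z$ itself if $\|z\|_\infty\le4$. There are $O(1)$ patterns. On $z+[-1,1]^5$ we have $F(p)-F^0(p)=\Psi_z(p-z)$, where the piecewise linear map $\Psi_z$ depends only on the pattern. With $\chi(y)=\prod_i\max(0,1-|y_i|)$, this gives
\[
F(p)=F^0(p)+\sum_{z\in\Z^5}\chi(p-z)\,\Psi_z(p-z).
\]
Split the sum into the $3^5$ residue classes of $z$ modulo $3$. In each class at most one $z$ has $\chi(p-z)\ne0$. When such a $z$ exists, it is obtained by applying a $3$-Lipschitz staircase function to each coordinate of $p$. The weight $\chi(p-z)$ of the class is a product of five periodic Lipschitz functions. When it is zero, it does not matter what the other gates of the class compute.

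By the description of the routes, the pattern of $z$ is a fixed Boolean function of $O(1)$ bits of two kinds. A bit of the first kind is a sign test of an integer affine form in $z$ and $M$ with bounded coefficients. A bit of the second kind tells whether $\mathcal P$ uses, in a given direction, the edge from $u$ to $T_iu$ or the edge from $T_i^{-1}u$ to $u$. Here $u$ is a pair of coordinates of $z$, shifted by a constant. Each bit is thus a $0/1$ function of at most two integers. Its bilinear interpolation is a Lipschitz gate, and evaluating it costs at most four probes.

Each of the finitely many maps $\Psi_z$ is, in each coordinate, a maximum of minima of affine functions. Boolean operations and the remaining products involve only bounded factors, which we clip. So they too are computed by $O(1)$ Lipschitz gates. All gate values are $O(M)$, so we may clip every gate at $C=O(M)$.

\emph{The equations.} Take one equation for each gate, together with the five equations
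\[
p_i=\clip_{[-2,M+4]}\bigl(p_i-F_i(p)\bigr),
\]
where $F_i$ stands for the corresponding output gate. Consider a solution with error $\gamma$. Moving $p$ by at most $\gamma$, we may assume that it lies in $[-2,M+4]^5$. Since the circuit has constant size, the five equations hold for the true field $F$ with error $O(\gamma)$.

For small $\gamma$ the clipping in them is inactive, because $F_i=1$ when $p_i\ge M+3$ and $F_i=p_i$ when $p_i<-1$. Hence $\|F(p)\|=O(\gamma)$. If $\gamma$ is below a suitable constant $c_3$, then $p$ lies in the last cube, which identifies the end of $\mathcal P$.
\end{proof}

\end{document}
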